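\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\spn}{\operatorname{span}}

\title{\bf The Kneser--Poulsen Inequality in Hyperbolic Spaces\\ of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a contraction of a finite set in hyperbolic space does not increase the volume of the union of congruent balls about its points, whatever their radius, once the ambient dimension is large enough. In Euclidean space this follows from a monotone motion joining the two configurations, but the standard motion leaves hyperbolic space. We work instead in a product of two Lorentzian cones, and reduce the inequality to a rigidity property of convex polytopes. We also determine the radius at which the two volumes first differ and the exponential rate of their difference. For centers in $\Hy^3$ we prove the inequalities for unions and intersections, with arbitrary radii, in every $\Hy^N$ with $N\ge7$.
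\end{abstract}

\section{Introduction}

The solution of the planar Kneser--Poulsen conjecture by Bezdek and Connelly \cite{BC1} starts from the fact that two configurations $x_1,\dots,x_k$ and $y_1,\dots,y_k$ in $\R^d$ are joined in $\R^{2d}$ by the motion
\begin{equation}\label{leap}
s\longmapsto\big(\sqrt{1-s}\,x_i,\ \sqrt s\,y_i\big),
\end{equation}
along which every distance is monotone (see also \cite{Al}). The conjecture \cite{Kn,Po} asserts that the volume of a union of congruent balls does not increase when the distances between the centers do not increase. By the variational formula of Csik\'os \cite{Cs1} and the work in \cite{BC1}, it holds for balls in $\R^N$ with centers in $\R^d$ as soon as $N\ge 2d-2$. The same kind of motion is available on spheres \cite{BC2}, and it underlies recent Euclidean results such as \cite{ABPR}.

Much less is known in hyperbolic space. Csik\'os \cite{Cs2} proved the inequality for continuous contractions. In $\Hy^2$, Gorbovickis \cite{Go} treated unions with simply connected interior, and Csik\'os and Horv\'ath \cite{CH} treated intersections of discs and perimeters of convex hulls. One obstacle is that \eqref{leap}, read in the hyperboloid model, takes place in a space with two time directions. For instance, if the points $0,1,2,3$ of a geodesic are folded onto $0,1,0,1$, the intermediate Gram matrices have signature $(2,2)$. To our knowledge it has therefore remained open whether a general contraction satisfies the hyperbolic inequality even when one is free to raise the dimension.

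Throughout, $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$ are configurations in $\Hy^d$, and $y$ is a \emph{contraction} of $x$, that is, $d(y_i,y_j)\le d(x_i,x_j)$ for all $i,j$. We regard $\Hy^d$ as a totally geodesic subspace of $\Hy^N$ and write
$$
V_N(x,r)=\Vol_{\Hy^N}\Big(\bigcup_{i}B(x_i,r)\Big).
$$
Our main result answers the question above for congruent balls.

\begin{theorem}\label{main}
Suppose that $y$ is a contraction of $x$. Then there is an integer $N_0=N_0(x,y)$ such that
$$
V_N(y,r)\le V_N(x,r)\qquad\text{for all $N\ge N_0$ and all $r>0$.}
$$
\end{theorem}

No general position is assumed. This matters, because the difficulty lies in the pairs whose distance does not change, and these do not survive a perturbation. Let us call $\{i,j\}$ \emph{shortened} if $d(y_i,y_j)<d(x_i,x_j)$. Call a sphere in $\Hy^d$ \emph{empty} if the open ball it bounds contains no $y_l$. Let $\varrho_*\in[0,\infty]$ be the infimum of the radii of the empty spheres that pass through both points of a shortened pair. The proof of Theorem \ref{main} also gives the following.

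\begin{theorem}\label{threshold}
Suppose that $y$ is a contraction of $x$.
\begin{itemize}
\item[a)] If $r\le\varrho_*$, then $V_N(y,r)=V_N(x,r)$ for all $N\ge d+3$.
\item[b)] If $\varrho_*<\infty$, there is $\varrho_1>\varrho_*$ such that $V_N(y,r)<V_N(x,r)$ for all $r\in(\varrho_*,\varrho_1]$ and all $N\ge d+3$.
\item[c)] If $r>\varrho_*$, then $V_N(y,r)<V_N(x,r)$ for all $N\ge N_0$, and
$$
\lim_{N\to\infty}\left(\frac{V_N(x,r)-V_N(y,r)}{|\Sp^{N-d-1}|}\right)^{1/N}
=\left(\frac{\cosh^2r}{\cosh^2\varrho_*}-1\right)^{1/2}.
$$
\end{itemize}
\end{theorem}

When the centers span at most three dimensions, a different argument gives an explicit dimension and allows the radii to differ.

\begin{theorem}\label{three}
Suppose that $y$ is a contraction of $x$ and that both lie in $\Hy^3$. Then for all $N\ge7$ and all $r_1,\dots,r_k>0$, the balls of $\Hy^N$ satisfy
$$
\Vol\bigcup_iB(y_i,r_i)\le\Vol\bigcup_iB(x_i,r_i),\qquad
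\Vol\bigcap_iB(y_i,r_i)\ge\Vol\bigcap_iB(x_i,r_i).
$$
\end{theorem}

Since $N_0$ does not depend on $r$, we may let the balls become horoballs. We obtain in this way a monotonicity theorem for the volume of the horospherical metric of a finite set (Corollary \ref{horo}).

Our approach keeps the two time directions of \eqref{leap} but uses only the product of the two future cones, where convexity is still available. There we show that the first shortened pair to become visible does so in the configuration $y$ alone. The two unions are then compared by the inclusion--exclusion formula of Naiman and Wynn \cite{NW} and Edelsbrunner \cite{Ed}. The sign of the error comes from the Cauchy arm lemma, in a form close to the rigidity of polygons in \cite{Co}. Theorem \ref{three} rests on a Lorentzian version of the mean value theorem of \'Asgeirsson \cite{As}.

We should say plainly what is not proved here. The full hyperbolic conjecture is the case $N=d$, and we do not reach it. Moreover, for $d\ge4$ we do not bound $N_0$ in terms of $k$ and $d$ alone.

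The paper is organized as follows. In Section \ref{local} we pass from balls to half-spaces and prove two lemmas, on polytopes and on simplicial complexes. In Section \ref{global} we compare the complexes of the two configurations and study the points at which they first differ. In Section \ref{volume} we prove the three theorems.

\section{Local Theory}\label{local}

This section collects the tools that involve only one configuration, one polytope or one complex at a time.

\subsection{Balls and Half-Spaces}

We write $(z|z')=z_0z_0'-z_1z_1'-\dots-z_dz_d'$ on $\R^{1,d}$. Let $C$ be the closed future cone, and put $|z|=(z|z)^{1/2}$ for $z\in C$. Then $\Hy^d=\{z\in C:|z|=1\}$, and $(p|q)=\cosh d(p,q)$ on $\Hy^d$. For $z,z'\in C$ we have
$$
(z|z')\ge|z||z'|,\qquad |z+z'|\ge|z|+|z'|,
$$
with equality only for proportional vectors. If $a>0$ and $(z|X)\ge a|z|$ for all $z\in C$, then $X\in C$ and $|X|\ge a$. We set
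$$
\ell_i(z)=(z|x_i),\qquad m_i(w)=(w|y_i),\qquad \Delta_{ij}=(x_i|x_j)-(y_i|y_j)\ge0 .
$$
A set $\rho$ of indices is \emph{rigid} if it contains no shortened pair. In that case there is a linear isometry $J_\rho$ of $\R^{1,d}$ that preserves $C$ and sends $x_i$ to $y_i$ for all $i\in\rho$.

Let $N>d$ and $\alpha=(N-d-2)/2$. A point of $\Hy^N$ is a pair $(z,\zeta)\in C\times\R^{N-d}$ with $|z|^2=1+|\zeta|^2$. In Fermi coordinates about $\Hy^d$ one finds
\begin{equation}\label{fermi}
\int_{\Hy^N}F\big(\cosh d(p,x_1),\dots,\cosh d(p,x_k)\big)\,dp
=|\Sp^{N-d-1}|\int_{z\in C,\,|z|>1}F(\ell(z))\,(|z|^2-1)^\alpha dz .
\end{equation}
Put $S_x(z)=\{i:\ell_i(z)<1\}$ and $S_y(w)=\{i:m_i(w)<1\}$. Let $U_x(\lambda)$ be the Lebesgue measure of $\{z\in C:|z|\ge\lambda,\ S_x(z)\ne\emptyset\}$, define $U_y$ likewise, and set
$$
D(\lambda)=U_x(\lambda)-U_y(\lambda).
$$
The function $D$ is bounded and continuous on $(0,\infty)$. For $c=\cosh r$ and $N\ge d+3$, rescaling in \eqref{fermi} gives
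\begin{equation}\label{layer}
V_N(x,r)-V_N(y,r)=|\Sp^{N-d-1}|\,c^{N-1}\int_{1/c}^\infty D(\lambda)\,\frac{d}{d\lambda}(\lambda^2-c^{-2})^\alpha\,d\lambda .
\end{equation}
So our task is to find the sign of $D$ at the top of its support.

For $\lambda>0$ let $P^x_\lambda=\{z\in C:|z|\ge\lambda,\ \ell_j(z)\ge1\text{ for all }j\}$, a nonempty convex set. Let $K^x_\lambda$ be the simplicial complex of all nonempty $\rho$ such that $\ell_i=1$ for all $i\in\rho$ at some point of $P_\lambda^x$. We define $K^y_\lambda$ in the same way. For a complex $K$ we write $K|S$ for the subcomplex induced on $S$, and $2^S$ for the full simplex on $S$.

We will use the \emph{nerve theorem} \cite{Bj}: the union of finitely many compact convex sets, or of finitely many convex polyhedra, is homotopy equivalent to their nerve. The next lemma is the formula of \cite{NW,Ed} in our setting.

\begin{lemma}\label{sieve}
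If $z\in C$ and $|z|\ge\lambda$, then $\chi(K^x_\lambda|S_x(z))$ equals $1$ when $S_x(z)\neq\emptyset$, and $0$ otherwise. Hence
\begin{equation}\label{ie}
U_x(\lambda)=\sum_{\rho\in K^x_\lambda}(-1)^{|\rho|-1}\big|\{z\in C:|z|\ge\lambda,\ \rho\subset S_x(z)\}\big| ,
\end{equation}
and similarly for $y$. The term of a rigid $\rho$ is the same for $x$ and for $y$.
\end{lemma}

\begin{proof}
Let $S=S_x(z)\ne\emptyset$. The complex $K^x_\lambda|S$ is the nerve of the compact convex sets $G_i=P^x_\lambda\cap\{\ell_i=1\}$, $i\in S$. The map
$$
z'\longmapsto z+(z'-z)\max_{i\in S}\frac{1-\ell_i(z)}{\ell_i(z')-\ell_i(z)}
$$
retracts $P^x_\lambda$ onto $\bigcup_{i\in S}G_i$, so this union is contractible. Integration gives \eqref{ie}. The last statement follows by applying $J_\rho$.
\end{proof}

\subsection{Edges vs Diagonals}

We recall the \emph{arm lemma} in the form proved in \cite{AKP}. Consider a polygonal path in $\Hy^2$, or in an open hemisphere of $\Sp^2$, which together with its closing chord bounds a convex polygon. Consider also a path in $\Hy^n$, respectively $\Sp^n$, with the same side lengths and with angles that are at least as large. Then the endpoints of the second path are at least as far apart as those of the first.

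\begin{lemma}\label{rigid}
Suppose that $q_1,\dots,q_n$ are the vertices of a convex polytope $\Pi$ in a hyperbolic space, or in an open hemisphere. Suppose that $p_1,\dots,p_n$ lie in a hyperbolic space, respectively a unit sphere, and that $d(p_i,p_j)\ge d(q_i,q_j)$, with equality whenever $q_iq_j$ is an edge of $\Pi$. Then equality holds for all $i,j$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\dim\Pi\le1$ or if $\Pi$ is a triangle. Let $\Pi$ be a polygon with $n\ge4$ vertices in cyclic order. By the law of cosines, each angle of $p$ is at least the corresponding angle of $q$. Suppose that the angle at $p_2$ is strictly larger. Open the path $q_1\dots q_n$ slightly at $q_2$. It stays convex and its endpoints move strictly apart, so the arm lemma gives $d(p_1,p_n)>d(q_1,q_n)$. This is a contradiction. Hence $d(p_1,p_3)=d(q_1,q_3)$, and we may delete the second vertex and use induction on $n$. As any vertex can be the deleted one, all distances agree.

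Now let $\dim\Pi\ge3$, and argue by induction on the dimension. The lemma then holds for every proper face of $\Pi$. The directions of the edges at $q_i$ are the vertices of a spherical polytope whose edges correspond to the $2$-faces at $q_i$. By the law of cosines, the corresponding directions at $p_i$ satisfy the hypothesis with respect to this polytope. So there is an isometric embedding $\iota_i$ of the span of $\Pi$ that sends $q_j$ to $p_j$ for $j=i$ and for all neighbors $q_j$ of $q_i$.

A facet through $q_i$ is spanned by $q_i$ and its neighbors in that facet. Hence $\iota_i(q_j)=p_j$ for all vertices $q_j$ of all such facets. An edge $q_iq_j$ lies in two facets, and these span $\Pi$, so $\iota_i=\iota_j$. Thus all the $\iota_i$ coincide.
\end{proof}

\subsection{Links vs Induced Subcomplexes}

Homology is taken with rational coefficients, and the link of the empty set is the whole complex.

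\begin{lemma}\label{leray}
Suppose that $X$ is a finite simplicial complex with $H_1(\lk_X\eta)=0$ for all $\eta\in X\cup\{\emptyset\}$. Then $H_q(X|S)=0$ for all $S$ and all $q\ge1$. In particular $\chi(X|S)$ is the number of components of $X|S$.
\end{lemma}

\begin{proof}
The hypothesis passes to links, so by induction on the number of vertices the conclusion holds for each $\lk_Xi$. For a vertex $i\notin S$ we have
$$
H_q\big(X|(S\cup i),X|S\big)\cong\widetilde H_{q-1}\big((\lk_Xi)|S\big)=0\qquad(q\ge2).
$$
So $H_q(X|S)\to H_q(X|(S\cup i))$ is bijective for $q\ge2$ and injective for $q=1$. Removing vertices one at a time gives the claim for $q\ge2$. Adding them one at a time embeds $H_1(X|S)$ in $H_1(X)=0$.
\end{proof}

\section{Global Theory}\label{global}

We now treat the two configurations together. We assume in this section that the $y_i$ are distinct, so that the $x_i$ are distinct too. Three questions concern us:
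\begin{itemize}
\item Where does a shortened pair first become visible?
\item How are $K^x_\lambda$ and $K^y_\lambda$ related up to that level?
\item What is the sign of the error in \eqref{ie} just below it?
\end{itemize}

\subsection{The First Shortened Pair}

For $\xi=(z,w)\in C\times C$ we put
$$
v_i(\xi)=\ell_i(z)+m_i(w),\qquad h(\xi)=|z|+|w| .
$$
The function $h$ is concave, and $h\le v_i$ for each $i$. Let
$$
P=\{\xi:v_j(\xi)\ge1\text{ for all }j\},\qquad T(\xi)=\{i:v_i(\xi)=1\},\qquad F_\rho=\{\xi\in P:\rho\subset T(\xi)\}.
$$
For $\rho\neq\emptyset$ the set $F_\rho$ is compact and convex. Let $\lambda_*$ be the maximum of $h$ on the union of the $F_p$ over all shortened pairs $p$, and put $\lambda_*=0$ if this union is empty.

We have $\lambda_*<1$. Indeed, $h=v_i=v_j=1$ would force $z$ to be proportional to both $x_i$ and $x_j$, and $w$ to both $y_i$ and $y_j$. We introduce the convex set
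$$
Q^\circ=\{h>\lambda_*\}\cup\{h=\lambda_*,\ |z|>0\}.
$$

\begin{proposition}\label{first}
Suppose that $\lambda_*>0$. Then $F_p\cap Q^\circ=\emptyset$ for every shortened pair $p$, and for some such pair $F_p$ contains a point $(0,w)$ with $|w|=\lambda_*$.
\end{proposition}

\begin{proof}
Put $\delta=(1-\lambda_*)/2$, $M=\max(y_i|y_j)$ and $c_1=2(\delta/4M)^2\min\{\Delta_{ij}:\Delta_{ij}>0\}$. Fix $\varepsilon>0$ with
$$
(1+\varepsilon)\lambda_*<1-\delta,\qquad(1+\varepsilon)^2<1+c_1,
$$
and let $h_\varepsilon=(1+\varepsilon)|z|+|w|$. Let $\mu$ be the maximum of $h_\varepsilon$ on the union of the $F_p$ with $p$ shortened, so that $\lambda_*\le\mu<1-\delta$. It suffices to show that $\mu$ is attained at a point with $z=0$. For then $\mu=\lambda_*$, whereas $h_\varepsilon>\lambda_*$ on $Q^\circ$.

We perturb the radii. For $t\in\R^k$ and $\rho\neq\emptyset$ let
$$
H_\rho(t)=\max\{h_\varepsilon(\xi):\ \xi\in C\times C,\ v_j(\xi)\ge t_j\text{ for all }j,\ v_i(\xi)=t_i\text{ for }i\in\rho\},
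$$
and let $\mathcal D_\rho$ be the convex cone on which the constraints can be met. On $\mathcal D_\rho$ the function $H_\rho$ is concave, positively homogeneous of degree one and upper semicontinuous. It is nonincreasing in $t_j$ for $j\notin\rho$. Call $t$ \emph{regular} if it lies on the boundary of no $\mathcal D_\rho$ and each $H_\rho$ with $t\in\mathcal D_\rho$ is differentiable at $t$. Almost every $t$ is regular.

Let $\mu$ be attained at $\xi_0\in F_{p_0}$. Take interior points $\xi'$ of $C\times C$ near $\xi_0$, and take $t$ near $\one=(1,\dots,1)$ with $t_i=v_i(\xi')$ on $p_0$ and $t_l<v_l(\xi')$ off $p_0$. These $t$ fill an open set, because the two functions $v_i$, $i\in p_0$, are linearly independent. So there are regular $t^n\to\one$ with $\liminf H_{p_0}(t^n)\ge\mu$. After passing to a subsequence, one shortened pair $p=\{i,j\}$ has the largest value $\mu_n=H_p(t^n)$ among the shortened pairs. By semicontinuity $\mu_n\to\mu$.

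Fix a large $n$, and write $t=t^n$ and $b=\nabla H_p(t)$. Then $b\cdot t=\mu_n$, and $b_l\le0$ for $l\notin p$. Put $X=\sum b_lx_l$ and $Y=\sum b_ly_l$. For every $\xi\in C\times C$, concavity and homogeneity give
\begin{equation}\label{dual}
h_\varepsilon(\xi)\le H_p(v(\xi))\le b\cdot v(\xi)=(z|X)+(w|Y).
\end{equation}
Hence $X,Y\in C$, $|X|\ge1+\varepsilon$ and $|Y|\ge1$. Let $\xi_n=(z_n,w_n)$ be a maximizer for $H_p(t)$, and let $\sigma=\{l:v_l(\xi_n)=t_l\}$. Since $b\cdot v(\xi_n)\le b\cdot t=\mu_n$, equality holds in \eqref{dual} at $\xi_n$, and $b_l=0$ for $l\notin\sigma$.

Next apply \eqref{dual} to $\xi=(0,t_iy_i)$. At this point $v_i=t_i$, and $v_l>t_l$ for $l\ne i$ when $n$ is large. So $t_i\le\mu_n+b_j(v_j(\xi)-t_j)$, which gives $b_j\ge\delta/4M$. In the same way $b_i\ge\delta/4M$.

We claim that $p$ is the only shortened pair in $\sigma$. Let $q\subset\sigma$ be shortened. On $\mathcal D_\sigma$ we have $H_\sigma\le H_q$ and $H_\sigma\le H_p$. At $t$, which is an interior point of $\mathcal D_\sigma$, all three functions equal $\mu_n$. Thus $\nabla H_q(t)=\nabla H_\sigma(t)=b$. So $b_l\le0$ for $l\notin q$, and $q=p$.

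It follows that
$$
|X|^2-|Y|^2=\sum_{l,l'}b_lb_{l'}\Delta_{ll'}=2b_ib_j\Delta_{ij}\ge c_1 ,
$$
so $|X|>1+\varepsilon$. Equality in \eqref{dual} at $\xi_n$ now forces $z_n=0$. A limit point of the $\xi_n$ is the required point of $F_p$.
\end{proof}

A point $(0,w)$ with $|w|=\lambda>0$ lies in $F_p$ exactly when the sphere with center $w/\lambda$ and radius $\operatorname{arcosh}(1/\lambda)$ is empty and passes through both points of $p$. Therefore
\begin{equation}\label{lamrho}
\lambda_*=1/\cosh\varrho_* .
\end{equation}

\subsection{Source Complex vs Target Complex}

\begin{lemma}\label{transfer}
If $\lambda>\lambda_*$ and $F_\rho$ meets $\{h\ge\lambda\}$, then $\rho$ is rigid and belongs to both $K^x_\lambda$ and $K^y_\lambda$. If $\lambda_*>0$ and $F_\rho$ meets $Q^\circ$, then $\rho$ is rigid and belongs to $K^x_{\lambda_*}$.
\end{lemma}

\begin{proof}
Let $Q$ be $\{h\ge\lambda\}$ or $Q^\circ$. Choose $\xi=(z,w)\in F_\rho\cap Q$ with $T=T(\xi)$ maximal. By the definition of $\lambda_*$ or by Proposition \ref{first}, $T$ is rigid. The segment from $\xi$ to $(z+J_T^{-1}w,0)$ lies in $Q$, and $v_i=1$ on it for $i\in T$. It cannot leave $P$, since at the exit point the set $T(\cdot)$ would be larger. This gives the statements about $x$. For $Q=\{h\ge\lambda\}$ the same argument applies to the segment from $\xi$ to $(0,w+J_Tz)$.
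\end{proof}

So for $\lambda>\lambda_*$ the complexes $K^x_\lambda$ and $K^y_\lambda$ coincide and have only rigid faces. By Lemma \ref{sieve},
\begin{equation}\label{above}
D(\lambda)=0\qquad(\lambda>\lambda_*).
\end{equation}
For the rest of the section we assume $\lambda_*>0$ and write
$$
K=K^x_{\lambda_*},\qquad K'=K^y_{\lambda_*},\qquad K^+=\{\rho\ne\emptyset:F_\rho\text{ meets }\{h>\lambda_*\}\}.
$$
Then $K^+\subset K\cap K'$, and all faces of $K$ are rigid. Every index $i$ is a vertex of $K^+$, because $(0,y_i)\in F_{\{i\}}$.

Let $\rho\in K'\setminus K^+$. Then the maximum of $|w|$ over the points $(0,w)\in F_\rho$ equals $\lambda_*$. It is attained at a single point, since the midpoint of two such points would have larger norm. We call this point the \emph{$y$-summit} of $\rho$. The \emph{$x$-summit} of a face in $K\setminus K^+$ is defined likewise. If $w$ is a $y$-summit and $\sigma=T(0,w)$, then $2^\sigma\subset K'$, and every face of $2^\sigma\setminus K^+$ has $y$-summit $w$. The same holds for $x$-summits.

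\begin{lemma}\label{summit}
Suppose that $z$ is the $x$-summit of $\pi\in K\setminus K^+$, and let $\rho=T(z,0)$. Then $w=J_\rho z$ is the $y$-summit of $\pi$, and $\rho\subset T(0,w)$. In particular $K\subset K'$.
\end{lemma}

\begin{proof}
The point $z$ is a local maximum of the norm on the affine space $\{\ell_i=1,\ i\in\rho\}$. So $z\in\spn\{x_i:i\in\rho\}$. Along the segment from $(z,0)$ to $(0,w)$ we have $h=\lambda_*$ and $v_i=1$ for $i\in\rho$. Apart from its last point, this segment lies in $Q^\circ$.

If the segment left $P$, then some $j\notin\rho$ would have $v_j=1$ at a point of $P\cap Q^\circ$ on it. Then $\rho\cup j$ would be rigid, which gives $\ell_j(z)=m_j(w)$. So $v_j$ would be constant on the segment, contradicting $\ell_j(z)>1$. Hence $(0,w)\in F_\rho$, and $|w|=\lambda_*$.
\end{proof}

There are only finitely many faces, so $K^x_\lambda=K$ and $K^y_\lambda=K'$ for all $\lambda$ slightly smaller than $\lambda_*$. For such $\lambda$, the terms of \eqref{ie} that belong to $K$ cancel in $D$. We group the faces of $K'\setminus K$ by their $y$-summits $w$. With $\sigma=T(0,w)$ and $X_\sigma=K|\sigma$, this gives
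\begin{equation}\label{defect}
D(\lambda)=\sum_{w}\int_{\substack{w'\in C,\ |w'|\ge\lambda\\ S_y(w')\cap\sigma\ne\emptyset}}\Big(\chi\big(X_\sigma|(S_y(w')\cap\sigma)\big)-1\Big)\,dw' .
\end{equation}

\subsection{Topology at a Summit}

The next proposition shows that the integrands in \eqref{defect} are nonnegative.

\begin{proposition}\label{links}
Suppose that $w$ is a $y$-summit, $\sigma=T(0,w)$ and $X=K|\sigma$. Then $H_1(\lk_X\eta)=0$ for every $\eta\in X\cup\{\emptyset\}$.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the family of the sets $T(z,0)$, where $z$ runs over the $x$-summits of the faces in $X\setminus K^+$. By Lemma \ref{summit}, each $\rho\in\mathcal R$ is a rigid subset of $\sigma$ with $J_\rho z=w$. Each face in $X\setminus K^+$ lies in exactly one member of $\mathcal R$. So if $\eta\in X\setminus K^+$, its link is a simplex or is empty.

From now on let $\eta\in K^+\cup\{\emptyset\}$. Put $L=\lk_X\eta$, and let $L^+$ be the link of $\eta$ in $K^+|\sigma$. Let $V$ be the vertex set of $L^+$. Then $L$ is obtained from $L^+$ by attaching the simplices $2^{\rho\setminus\eta}$ with $\eta\subset\rho\in\mathcal R$. Each of them meets the union of $L^+$ and the others exactly in $L^+_\rho=L^+|(\rho\setminus\eta)$. We also write $L^+_\sigma=L^+$.

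\medskip\noindent{\bf Step 1. The complexes $L^+_\rho$.}
Let $\rho=\sigma$ or $\rho\in\mathcal R$, and let $\pi\subset\rho$ be nonempty. We claim that $\pi\in K^+$ if and only if there is $u\in\R^{1,d}$ with
\begin{equation}\label{ascend}
(u|w)>0,\qquad m_i(u)=0\quad(i\in\pi),\qquad m_j(u)\ge0\quad(j\in\rho).
\end{equation}
First let $\rho=\sigma$. Given $u$, the point $(0,w+su)$ lies in $F_\pi\cap\{h>\lambda_*\}$ for small $s>0$. Conversely, if $\pi\in K^+$, Lemma \ref{transfer} gives $(0,w')\in F_\pi$ with $|w'|>\lambda_*$, and we take $u=w'-w$. For $\rho\in\mathcal R$ we argue in the same way at the $x$-summit and apply $J_\rho$.

Now put
$$
\mathbb A=\{u:(u|w)=1,\ m_i(u)=0\text{ for }i\in\eta\},\qquad A_\rho=\{u\in\mathbb A:m_j(u)\ge0\text{ for }j\in\rho\}.
$$
By \eqref{ascend}, $A_\sigma\ne\emptyset$, and for $\rho\supset\eta$ the complex $L^+_\rho$ is the nerve of the polyhedra $A_\rho\cap\{m_j=0\}$, $j\in\rho\setminus\eta$.

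Suppose first that there is no point of $\mathbb A$ at which all $m_j$, $j\in\sigma\setminus\eta$, are positive. By Farkas' lemma, a combination $\sum_{j\in I}c_jm_j$ with $c_j>0$ and $\emptyset\ne I\subset\sigma\setminus\eta$ vanishes on $\mathbb A$. So $\sum_Ic_jy_j=\sum_\eta a_iy_i$ for some $a_i$, and pairing with $w$ gives $\sum c_j=\sum a_i$. Each $m_j$ with $j\in I$ vanishes on $A_\sigma$. Hence $\eta\cup I$ lies in $K^+$ and is rigid, and the same linear relation holds among the $x$'s. Therefore $\sum_Ic_j(v_j-1)=0$ on $F_\eta$, so that $v_j=1$ on $F_\eta$ for $j\in I$. Thus $L$ is a cone, and we are done.

We may therefore assume that such a point exists. Then $L^+_\rho$ is homotopy equivalent to the boundary of $A_\rho$ in $\mathbb A$. Write $A_\rho$ as the product of a linear space and a polyhedron without lines. Its boundary is empty or contractible, unless the second factor is a polytope of dimension $e\ge1$, in which case it is homotopy equivalent to $\Sp^{e-1}$. Consider the following two situations.
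\begin{itemize}
\item[(A)] $H_1(L^+)\neq0$. Then $A_\sigma$ is the product of a polygon and a linear space.
\item[(B)] $L^+_\rho$ is disconnected for some $\rho\in\mathcal R$ containing $\eta$. Then $A_\rho$ is a slab.
\end{itemize}
Attaching a simplex along a connected or empty subcomplex creates no first homology. So $H_1(L)=0$ unless (A) or (B) occurs.

\medskip\noindent{\bf Step 2. In cases (A) and (B), the set $E=\eta\cup V$ is rigid.}
Let a hat denote projection orthogonal to $\spn\{y_i:i\in\eta\}$. Let $\mathcal K$ be the cone generated by the $\hat y_j$, $j\in\sigma\setminus\eta$. By our last assumption these vectors are nonzero and $\mathcal K$ is pointed.

In case (A), by polarity, $\mathcal K$ is three-dimensional and $\hat w$ lies in its relative interior. In case (B), the slab is bounded by $\{m_a=0\}$ and $\{m_{a'}=0\}$ for some $a,a'\in V\cap\rho$. Then $\hat w$ is a positive combination of the independent vectors $\hat y_a$ and $\hat y_{a'}$, and the pair $\{a,a'\}$ is not shortened. In both cases $\hat w\in\mathcal K$, and $\hat w$ lies on no extreme ray.

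If a face $\Phi$ of $\mathcal K$ does not contain $\hat w$, a linear form exposing $\Phi$ is positive at $\hat w$. By \eqref{ascend},
\begin{equation}\label{face}
\eta\cup\{j:\hat y_j\in\Phi\}\in K^+,
\end{equation}
and so this set is rigid. Conversely, for each $j\in V$ the vector $\hat y_j$ lies in such a face.

Choose one index on each extreme ray of $\mathcal K$. By \eqref{face} these indices are in $V$. If a two-dimensional face contains $\hat w$, we are in case (B), and that face contains $\hat y_a$ and $\hat y_{a'}$. As $a,a'\in V$, these two vectors lie on its extreme rays, and there we choose $a$ and $a'$. With this choice, no two-dimensional face joins a shortened pair of chosen indices.

If $\eta=\emptyset$, Lemma \ref{rigid} shows that the chosen indices form a rigid set. If $\eta\ne\emptyset$, we also project the $x_j$, $j\in V$, orthogonally to $\spn\{x_i:i\in\eta\}$. The two families of projections lie in spacelike subspaces. Since each $\eta\cup j$ is rigid, corresponding vectors have the same length, and the Euclidean inner products satisfy
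$$
\langle\hat x_j,\hat x_l\rangle=\langle\hat y_j,\hat y_l\rangle-\Delta_{jl}.
$$
So the spherical case of Lemma \ref{rigid} shows that $\eta$ and the chosen indices together form a rigid set.

Finally let $j$ be any element of $V$. It lies in a rigid set \eqref{face}, and $y_j$ is a linear combination of the $y$'s indexed by $\eta$ and by the chosen indices of that set. Then $x_j$ is the same combination of the $x$'s. This proves that $E$ is rigid.

\medskip\noindent{\bf Step 3. If $E$ is rigid, then $E\in K$.}
For small $s>0$ let $\xi=(sJ_E^{-1}w,(1-s)w)$. Then $\xi\in Q^\circ$. At $\xi$ we have $v_i=1$ for $i\in E$ and $v_j>1$ for $j\notin\sigma$.

Suppose that $\xi\notin P$. Take $\xi'\in F_\eta$ with $h(\xi')>\lambda_*$. The segment from $\xi'$ to $\xi$ leaves $P$ at a point where $h>\lambda_*$ and $v_j=1$, for some $j$ with $v_j(\xi)<1$. Then $j\in\sigma\setminus E$ and $\eta\cup j\in K^+$, contrary to the definition of $V$. Thus $\xi\in F_E\cap Q^\circ$, and $E\in K$ by Lemma \ref{transfer}.

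\medskip\noindent{\bf Step 4. Conclusion.}
Assume (A) or (B). Then $E\in X$. Moreover $E\notin K^+$. In case (A) this is because $L^+$ is not a simplex, and in case (B) it is because $\eta\cup\{a,a'\}\notin K^+$ by \eqref{ascend}. So $E$ lies in some $\rho_0\in\mathcal R$, and $L^+\subset2^{\rho_0\setminus\eta}$.

Any $\rho$ as in (B) shares with $\rho_0$ a face $\eta\cup\{a,a'\}\notin K^+$, and hence equals $\rho_0$. Thus $L$ is obtained from the simplex $2^{\rho_0\setminus\eta}$ by attaching simplices along connected or empty subcomplexes. Therefore $H_1(L)=0$.
\end{proof}

\section{Volume Problems}\label{volume}

We now return to volumes. The first subsection uses Section \ref{global}, while the second is independent of it.

\subsection{Large Dimensions}

We may delete repeated points of $x$, since the corresponding points of $y$ coincide as well. We allow the $y_i$ to coincide, and take \eqref{lamrho} as the definition of $\lambda_*$.

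\begin{proposition}\label{sign}
We have $D(\lambda)=0$ for $\lambda>\lambda_*$. If $\lambda_*>0$, there is $\lambda_1\in(0,\lambda_*)$ such that $D>0$ on $[\lambda_1,\lambda_*)$.
\end{proposition}

\begin{proof}
Suppose that two of the $y_i$ coincide, so that $\lambda_*=1$. The sets $\{z\in C:|z|\ge\lambda,\ \ell_i(z)<1\}$ are empty for $\lambda\ge1$. For $\lambda$ slightly below $1$ they are congruent, disjoint and of positive measure. The same is true for the distinct points of $y$, of which there are fewer. This proves the proposition in this case.

Now let the $y_i$ be distinct. The first statement is \eqref{above}. By Proposition \ref{links} and Lemma \ref{leray}, the integrands in \eqref{defect} are nonnegative.

By Proposition \ref{first} there is a $y$-summit $w$ for which $\sigma=T(0,w)$ contains a shortened pair. The points $y_l$, $l\in\sigma$, lie on a sphere, so they are the vertices of their convex hull. By Lemma \ref{rigid}, some edge $\{i,j\}$ of this hull is shortened, and so $\{i,j\}\notin K$. Choose $u$ such that $m_i(u)$ and $m_j(u)$ are negative and $m_l(u)>0$ for all other $l\in\sigma$. For $\lambda<\lambda_*$ and small $s>0$, every $w'$ near $w+su$ has $|w'|>\lambda$ and $S_y(w')\cap\sigma=\{i,j\}$. The integrand in \eqref{defect} equals $1$ there, and hence $D(\lambda)>0$.
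\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{threshold}]
Let $c=\cosh r$. If $1/c\ge\lambda_*$, the integrand in \eqref{layer} vanishes, which proves a). Assume from now on that $\lambda_*>0$. If $\lambda_1\le1/c<\lambda_*$, the integrand is nonnegative and is not identically zero. This proves b), with $\cosh\varrho_1=1/\lambda_1$.

Let $1/c<\lambda_1$. Fix $\lambda_2,\lambda_3$ with $\lambda_1<\lambda_2<\lambda_3<\lambda_*$, and put
$$
D_0=\min_{[\lambda_2,\lambda_3]}D>0,\qquad D_1=\sup|D|,\qquad s_i=\lambda_i^2-c^{-2}.
$$
The integral in \eqref{layer} is at least $D_0(s_3^\alpha-s_2^\alpha)-D_1s_1^\alpha$. Since $s_{i+1}/s_i\ge(\lambda_{i+1}/\lambda_i)^2$, this is at least
$$
s_1^\alpha\left[D_0\Big(\frac{\lambda_2}{\lambda_1}\Big)^{2\alpha}\Big(\Big(\frac{\lambda_3}{\lambda_2}\Big)^{2\alpha}-1\Big)-D_1\right].
$$
The bracket does not depend on $r$, and it is positive for all large $N$. This proves Theorem \ref{main} and the strict inequality in c).

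Finally fix $r>\varrho_*$. The integral in \eqref{layer} is at most $D_1(\lambda_*^2-c^{-2})^\alpha$. Taking $\lambda_2$ and $\lambda_3$ close to $\lambda_*$ in the lower bound, we see that its $N$-th root tends to $(\lambda_*^2-c^{-2})^{1/2}$. With \eqref{lamrho} this gives the limit in c).
\end{proof}

\subsection{Centers in Three Dimensions}

Let $d=3$ and $\Box=\partial_0^2-\partial_1^2-\partial_2^2-\partial_3^2$. For a smooth function $F$ on $\R^k$, the function $\tilde F(z,w)=F(\ell(z)+m(w))$ satisfies
\begin{equation}\label{ultra}
(\Box_z-\Box_w)\tilde F=\sum_{i\ne j}\Delta_{ij}\,(\partial_i\partial_jF)(\ell(z)+m(w)).
\end{equation}
So we look for a positive kernel for this ultrahyperbolic operator. For a function $\gamma$ on $[0,\infty)$ we write $\bar\gamma(z)=\gamma(|z|^2)\one_C(z)$.

\begin{lemma}\label{kernel}
Suppose that $\gamma\ge0$ is smooth, nondecreasing and convex, and that it vanishes near $0$. Then there is a positive Radon measure $\Psi$ supported in $C\times C$ such that
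$$
(\Box_z-\Box_w)\Psi=\delta_0(z)\bar\gamma(w)-\bar\gamma(z)\delta_0(w).
$$
\end{lemma}

\begin{proof}
Let $\mathcal E=\frac1{2\pi}\delta((z|z))\one_{z_0>0}$ be the retarded fundamental solution. It is a positive measure on $\partial C$ with $\Box\mathcal E=\delta_0$ and $\Box\one_C=8\pi\mathcal E$. For a smooth function $\varphi$ on $[0,\infty)$ it follows that
\begin{equation}\label{radial}
\Box\bar\varphi=\overline{\Lambda\varphi}+8\pi\varphi(0)\,\mathcal E,\qquad\text{where }\Lambda\varphi(q)=4q\varphi''(q)+8\varphi'(q).
\end{equation}
Note that $(\Lambda\varphi)(|a|^2)$ is also the Euclidean Laplacian of $\varphi(|a|^2)$ for $a\in\R^4$. Put $\Gamma=\Lambda\gamma\ge0$, and define $\Theta\geq0$ by
$$
\Theta(|a|^2,|a'|^2)=\int_{SO(4)}\Gamma(|a+Ra'|^2)\,dR,\qquad a,a'\in\R^4,
$$
where $dR$ is the Haar probability measure. Then $\Theta(q,q')$ is the mean of $\Gamma(q+q'+2\sqrt{qq'}\,e_1)$ over $e\in\Sp^3$. This mean is even in $\sqrt{qq'}$, so $\Theta$ is smooth on $[0,\infty)^2$. Moreover $\Lambda_q\Theta=\Lambda_{q'}\Theta$ and $\Theta(q,0)=\Theta(0,q)=\Gamma(q)$. Set
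$$
\Psi=\mathcal E(z)\bar\gamma(w)+\bar\gamma(z)\mathcal E(w)+\frac1{8\pi}\Theta(|z|^2,|w|^2)\one_C(z)\one_C(w).
$$
By \eqref{radial},
$$
\Box_z\Psi=\delta_0(z)\bar\gamma(w)+\bar\Gamma(z)\mathcal E(w)+\mathcal E(z)\bar\Gamma(w)+\frac1{8\pi}(\Lambda_q\Theta)\,\one_C(z)\one_C(w).
$$
The last three terms appear in $\Box_w\Psi$ as well, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that $F$ is smooth, that $\partial_i\partial_jF\le0$ for $i\ne j$, and that $F(v)=0$ when all $v_i$ are large. Then $\tilde F$ vanishes outside a bounded part of $C\times C$. By \eqref{ultra} and Lemma \ref{kernel},
\begin{equation}\label{submod}
\int\bar\gamma(w)F(m(w))\,dw-\int\bar\gamma(z)F(\ell(z))\,dz=\int(\Box_z-\Box_w)\tilde F\,d\Psi\le0 .
\end{equation}
Let $\theta_i$ be a smooth nondecreasing approximation of $\one_{(\cosh r_i,\infty)}$ that takes values in $[0,1]$ and equals $1$ near infinity. Both
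$$
F=1-\prod_i\theta_i(v_i)\qquad\text{and}\qquad F=-\prod_i\big(1-\theta_i(v_i)\big)
$$
satisfy our assumptions. For $N\ge7$ we have $\alpha=(N-5)/2\ge1$. So $(q-1)_+^\alpha$ is nondecreasing and convex, and its mollifications are admissible choices of $\gamma$. We pass to the limit in \eqref{submod} by dominated convergence and apply \eqref{fermi}. The first choice of $F$ gives the inequality for unions, and the second gives the one for intersections.
\end{proof}

\begin{remark}
The restriction $d\le3$ enters through the positivity of $\mathcal E$. For $d\ge4$ the retarded fundamental solution in $\R^{1,d}$ is not a positive measure.
\end{remark}

\subsection{Large Balls vs Horoballs}

Regard the $x_i$ as points of $\Hy^N\subset\R^{1,N}$, and for $\theta\in\Sp^{N-1}$ put
$$
\rho_x(\theta)=-\min_i\log\big(x_i\,\big|\,(1,\theta)\big).
$$
This is the horospherical support function of the configuration, and $e^{2\rho_x}g_{\Sp^{N-1}}$ is its horospherical metric, in the terminology of \cite{Ep,EGM}.

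\begin{corollary}\label{horo}
Suppose that $y$ is a contraction of $x$. If $N\ge N_0(x,y)$, or if $d\le3$ and $N\ge7$, then
$$
\int_{\Sp^{N-1}}e^{(N-1)\rho_y}\,d\theta\le\int_{\Sp^{N-1}}e^{(N-1)\rho_x}\,d\theta .
$$
\end{corollary}

\begin{proof}
For large $r$ the union of the balls $B(x_i,r)$ is star-shaped about $(1,0,\dots,0)$. Its radial function is $r+\rho_x(\theta)+o(1)$, uniformly in $\theta$. Hence
$$
\lim_{r\to\infty}(N-1)\,2^{N-1}e^{-(N-1)r}\,V_N(x,r)=\int_{\Sp^{N-1}}e^{(N-1)\rho_x}\,d\theta ,
$$
and similarly for $y$. The corollary follows from Theorems \ref{main} and \ref{three}.
\end{proof}

\end{document}
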